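\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[all]{xy}

\newtheorem{thm}[equation]{Theorem}
\makeatletter
\let\c@subsubsection\c@equation
\makeatother
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\DMeff}{DM^{\mathit{eff}}}
\newcommand{\HH}{\mathsf H}

\numberwithin{equation}{subsection}

\begin{document}

\title{The Length and the Second Step of the Birational Filtration on Chow Groups}
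\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the finite filtration on Chow groups that Pelaez defined by means of motivic birational covers. It satisfies $F^{q+1}CH^q=0$. We show that this bound is optimal for every $q$: all $q+1$ graded pieces can be non-zero, with $\ZZ/2$-coefficients over any perfect field and with integer coefficients over $\mathbb C$. For an odd prime, which may be the characteristic, the bound is reached for infinitely many $q$. With rational coefficients we compute the second step on homologically trivial cycles. It follows that the filtration is not a Bloch-Beilinson-Murre filtration unless the base field is algebraic over a finite field, and that it is not multiplicative over $\mathbb C$.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a smooth scheme over a perfect field $k$. In \cite{Pel14}, Pelaez uses a tower of birational covers of the motivic cohomology spectrum $HR$ to define a filtration
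\[ CH^q(Y)_R=F^0\supseteq F^1\supseteq\cdots\supseteq F^q\supseteq F^{q+1}=0. \]
We consider two questions about it. How many of its steps can be non-zero? For $R=\QQ$, is it the filtration conjectured by Bloch, Beilinson and Murre \cite[\S 2]{Jan94}?

For $R=\ZZ/\ell$ with $\ell$ invertible in $k$, non-triviality is proved in \cite[1.1.1]{Pel14} by showing that $\ell$-th powers lie in $F^{m(\ell-1)}CH^{m\ell}$. For $R=\ZZ$ or $\QQ$, that paper treats non-triviality only on the whole of motivic cohomology. A variant in Voevodsky's category of motives, which gives the same filtration when $R=\QQ$, is studied in \cite{Pel17}. On smooth projective varieties its first step is numerical equivalence \cite[5.3.6]{Pel17}. Pelaez and Reyes \cite{PR25} compute the second step with rational coefficients for zero-cycles, and in all codimensions over finite fields and their algebraic closures. They present their result on zero-cycles as evidence that the filtration is a good candidate for the conjectural one. We know of no earlier example of a non-zero class in $F^qCH^q$ with $q\geq 3$.

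Our classes in $F^qCH^q$ are obtained as follows. By the Beilinson-Lichtenbaum theorem, a mod $\ell$ motivic class of degree $b+2$ and weight $b$ which dies in \'etale cohomology lies in the last step $F^b$. Stable operations preserve the last step, and a suitable product of Milnor operations moves the class into a Chow group. The main work is to show that the result is not zero. For rational coefficients we show that the second step ignores the transcendental part of the Abel-Jacobi invariant, and we exhibit a cycle on a product of three elliptic curves whose invariant is non-zero and entirely transcendental.

The main results are stated in \S\ref{sec.main}, and deduced there from the later sections. In \S\ref{sec.covers} we give criteria for a class to lie in a given step. Finite, integer and rational coefficients are treated in \S\ref{sec.finite}, \S\ref{sec.integral} and \S\ref{sec.rational}, respectively.

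\subsection{Main Results}\label{sec.main}

The field $k$ is perfect, of characteristic $p\geq 0$. A variety is connected but need not be geometrically connected. Our examples are defined over a finite extension of $k$ and then regarded as $k$-schemes.

Let $\ell$ be any prime and $\FF=\ZZ/\ell$. Let $\mathcal D_\ell$ be the set of sums of distinct powers $1,\ell,\ell^2,\ldots$, including the empty sum. Put
\[ N_\ell=\{0,1\}\cup(2+\mathcal D_\ell)\quad\text{if }\ell\neq p,\qquad N_\ell=\mathcal D_\ell\quad\text{if }\ell=p. \]
In both cases $N_2$ consists of all integers $n\geq 0$.

\begin{thm}\label{main1}
For every $q\geq 0$ there is a smooth projective variety $Y$ over $k$ such that $\gr^n_FCH^q(Y)_\FF\neq 0$ for all $n\in N_\ell$ with $n\leq q$. In particular, for $\ell=2$:
\[ CH^q(Y)/2=F^0\supsetneq F^1\supsetneq\cdots\supsetneq F^q\supsetneq F^{q+1}=0. \]
\end{thm}
\begin{proof}
Combine \ref{thm.primetop} and \ref{thm.atp} with \ref{lem.assemble}.
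\end{proof}

\begin{thm}\label{main2}
For every $q\geq 0$ there is a smooth projective variety $Y$ over $k$ such that $\gr^n_FCH^q(Y)_\ZZ\neq 0$ for all odd $n$ with $1\leq n\leq q$. If $k$ is algebraically closed, $p\neq 2$, and $k$ is not the algebraic closure of a finite field, then $Y$ can be chosen so that this holds for all $0\leq n\leq q$.
\end{thm}
\begin{proof}
Combine \ref{thm.primetop} and \ref{thm.atp} for $\ell=2$ with \ref{thm.even} and \ref{lem.assemble}.
\end{proof}

Now let $R=\QQ$. Homological equivalence will refer to geometric $\ell$-adic cohomology for a fixed $\ell\neq p$. Let $Y$ be smooth projective of dimension $d$. We call $\alpha\in CH^q(Y)_\QQ$ \emph{incidence trivial} if $\Gamma_*\alpha=0$ in $CH^1(T)_\QQ$ for every smooth projective $T$ and every $\Gamma\in CH^{d-q+1}(Y\times T)_\QQ$. We do not require $\alpha$ to be algebraically trivial.

\begin{thm}\label{main3}
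A homologically trivial class in $CH^q(Y)_\QQ$ belongs to $F^2$ if and only if it is incidence trivial. If $p=0$ and $q=2$ or $q=d-1$, then $F^2CH^q(Y)_\QQ$ is exactly the group of incidence trivial classes.
\end{thm}
\begin{proof}
The first claim follows from \ref{thm.second}. Taking $T=\PP^1$, we see that an incidence trivial class is numerically trivial. Under the hypotheses of the second claim it is then homologically trivial \cite{Lie68}, so \ref{thm.second} applies again.
\end{proof}

A Bloch-Beilinson-Murre filtration has the following two properties \cite[\S 2]{Jan94}:
\begin{enumerate}
\item[(A)] a self-correspondence of degree zero which kills $H^{2q-n}$ also kills $\gr^nCH^q$;
\item[(B)] $F^m\cdot F^n\subseteq F^{m+n}$.
\end{enumerate}

\begin{thm}\label{main4}
Assume that $k$ is not algebraic over a finite field. There is a product $Y$ of three elliptic curves over a finite extension of $k$ with the following properties.
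\begin{enumerate}
\item The filtration $F^\bullet$ on $CH^2(Y)_\QQ$ does not satisfy \textup{(A)} for $n=2$. Hence $F^\bullet$ is not a Bloch-Beilinson-Murre filtration.
\item If $k$ has transcendence degree $\geq 1$ over $\QQ$, or $\geq 2$ over $\FF_p$, then \textup{(B)} fails as well:
\[ F^1CH^1(Y)_\QQ\cdot F^2CH^2(Y)_\QQ\not\subseteq F^3CH^3(Y)_\QQ. \]
\end{enumerate}
\end{thm}
\begin{proof}
Take the global field $K$, the curves $E_0,E_1,E_2$, the projector $e$ and the cycle $\zeta$ of \ref{thm.threefold}. Choose a finite extension $k'/k$ containing $K$. Let $Y=E_0\times S$ over $k'$, where $S=E_1\times E_2$. Field extensions are injective on rational Chow groups, so $\zeta\neq 0$ on $Y$. The class $\zeta$ is homologically trivial. It is incidence trivial over $k$, since the action of a correspondence over $k$ is that of a correspondence over $k'$ followed by a norm. By \ref{main3}, $\zeta\in F^2CH^2(Y)_\QQ=\gr^2_FCH^2(Y)_\QQ$. But $e$ kills $H^2$ and fixes $\zeta$. This proves (1).

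In (2) we may enlarge $k'$ so that it contains $K(E_0)$. Let $a\in E_0(k')$ be the resulting point, and let $z\in CH^1(Y)_\QQ$ be the pull-back of $[a]-[0]$. It is numerically trivial, so $z\in F^1$ by \cite[5.3.6]{Pel17} and \ref{lem.DM}. Suppose that $z\cdot\zeta\in F^3$. Push-forward to $S$ is given by a map $M(S)(1)[2]\to M(Y)$, so by \ref{lem.DM} it kills $z\cdot\zeta$. That is, $\zeta|_{a\times S}=\zeta|_{0\times S}$. The right side is zero, because the inversion of $E_0$ changes the sign of $\zeta$.

Thus, over $K$, the cycle $\zeta$ vanishes on the generic fibre of $E_0\times S\to E_0$. Over $\bar K$ it is therefore a combination of cycles $\{b\}\times D$, with $D$ a divisor on $S$. Since $E_1$ and $E_2$ are not isogenous, $\Pic(S_{\bar K})=\Pic(E_{1,\bar K})\oplus\Pic(E_{2,\bar K})$, so $e$ kills all such cycles. This contradicts $e\zeta=\zeta\neq0$.
\end{proof}

\begin{rmk}
We do not know whether $F^nCH^n$ can be non-zero in the remaining cases: $R=\ZZ/\ell$ with $\ell$ odd and arbitrary $n$; $R=\ZZ$ with arbitrary even $n$ over the fields excluded in \ref{main2}; and $R=\QQ$ with $n\geq 3$.
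\end{rmk}

\subsection{Definitions and Notation}

We write $\SH$ for the motivic stable homotopy category of $k$, $\Sigma^{a,b}$ for suspension by $S^{a-b}\wedge\Gm^{b}$, and $Y_+$ for the suspension spectrum of a smooth scheme $Y$. The ring $R$ is $\FF$, $\ZZ$ or $\QQ$. Thus $H^{a,b}(Y,R)=\Hom(Y_+,\Sigma^{a,b}HR)$ and $CH^q(Y)_R=H^{2q,q}(Y,R)$. Recall that $H^{a,b}(Y,R)=0$ for $a>2b$.

An object is \emph{$m$-effective} if it lies in the localizing subcategory generated by the $\Sigma^{0,b}Y_+$ with $b\geq m$. It is \emph{$m$-orthogonal} if every map to it from an $m$-effective object is zero. Every $E$ has an $m$-effective cover $f_mE\to E$, whose cone is $m$-orthogonal. We use the same terms in Voevodsky's category $DM$. The motive functor $M:\SH\to DM$ has a right adjoint $\omega$, with $\omega(R(b)[a])=\Sigma^{a,b}HR$. By the cancellation theorem \cite{Voe10}, $\DMeff$ is a full subcategory of $DM$.

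The weakly birational cover $wb^c_mE\to E$ is the universal map to $E$ from an $(m+1)$-orthogonal spectrum \cite[3.1.16, 3.2.5]{Pel14}. By definition, $F^nH^{a,b}(Y,R)$ is the image of
\[ \Hom_{\SH}(\Sigma^{-a,-b}Y_+,wb^c_{-n}HR)\longrightarrow \Hom_{\SH}(\Sigma^{-a,-b}Y_+,HR)=H^{a,b}(Y,R). \]
The filtration is preserved by pull-backs, and $F^{b+1}H^{a,b}=0$.

\section{Effective Covers and the Filtration}\label{sec.covers}

\subsection{Main properties}

The first lemma is the analogue in $\SH$ of \cite[5.3.3]{Pel17}.

\begin{lem}\label{lem.crit}
Let $x\in H^{a,b}(Y,R)$ and $m=b-n+1$. The following are equivalent: $x\in F^n$; the map $x:Y_+\to\Sigma^{a,b}HR$ factors through an $m$-orthogonal object; $x$ vanishes on $f_mY_+$.
\end{lem}
\begin{proof}
By the universal property of $wb^c_{-n}$, we have $x\in F^n$ if and only if $\Sigma^{-a,-b}x$ factors through a $(1-n)$-orthogonal object. Applying $\Sigma^{a,b}$ gives the first equivalence. The second holds because $f_mY_+$ is $m$-effective and the cone of $f_mY_+\to Y_+$ is $m$-orthogonal.
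\end{proof}

\begin{lem}\label{lem.ops}
\begin{enumerate}
\item A map $HR\to\Sigma^{c,d}HR'$ in $\SH$ sends $F^bH^{a,b}(Y,R)$ into $F^{b+d}H^{a+c,b+d}(Y,R')$.
\item A class $x\in CH^q(Y)_R$ lies in $F^n$ if and only if $x\times[0]\in CH^{q+1}(Y\times\PP^1)_R$ does.
\end{enumerate}
\end{lem}
\begin{proof}
(1): By \ref{lem.crit}, both subgroups consist of the classes which vanish on $f_1Y_+$.

(2): In the splitting $(Y\times\PP^1)_+\cong Y_+\oplus\Sigma^{2,1}Y_+$, the class $x\times[0]$ is $(0,\Sigma^{2,1}x)$. Now use \ref{lem.crit} and $f_{m+1}\Sigma^{2,1}\cong\Sigma^{2,1}f_m$.
\end{proof}

\begin{defi}
An integer $n\geq0$ is \emph{attained} for $(k,R)$ if there are a finite extension $k'\subseteq\bar k$ of $k$, a geometrically connected smooth projective $k'$-scheme $Y$, and a class in $F^nCH^n(Y)_R$ which is non-zero in $CH^n(Y\times_{k'}\bar k)_R$. Here the filtration is that of the $k$-scheme $Y$. Clearly $0$ is always attained.
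\end{defi}

\begin{lem}\label{lem.assemble}
For every $q\geq0$ there is a smooth projective variety $Y$ over $k$ such that $\gr^n_FCH^q(Y)_R\neq0$ for every $n\leq q$ which is attained for $(k,R)$.
\end{lem}
\begin{proof}
Choose a variety $Y_n$ for each such $n$. After enlarging the fields of definition, all the $Y_n$ are defined over one field $k'$ and have $k'$-points. Since $F^{n+1}CH^n=0$, \ref{lem.ops}(2) gives $\gr^n_FCH^q(Y_n\times(\PP^1)^{q-n})_R\neq0$. Each $Y_n\times(\PP^1)^{q-n}$ is a retract of $Y=(\PP^1)^q\times\prod_nY_n$, the product being taken over $k'$.
\end{proof}

\subsection{Comparison with motives}

\begin{lem}\label{lem.DM}
Let $x\in H^{a,b}(Y,R)$. If $x:M(Y)\to R(b)[a]$ vanishes on $f_{b-n+1}M(Y)$, then $x\in F^n$. For $R=\QQ$ the converse holds.
\end{lem}
\begin{proof}
Put $m=b-n+1$. By adjunction, an object $B$ of $DM$ is $m$-orthogonal if and only if $\omega B$ is. With \ref{lem.crit}, this gives the first claim.

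Let $R=\QQ$, and suppose that $x$ factors in $\SH$ through an $m$-orthogonal spectrum $E$. Then it factors in $DM$ through $M(E)\otimes\QQ$. By Morel's theorem, $\omega(M(E)\otimes\QQ)\cong E\wedge H\QQ$ is a direct summand of the rationalization of $E$ \cite[16.1.4, 16.2.13]{CD19}. The latter is $m$-orthogonal, since the generators $\Sigma^{0,b}Y_+$ are compact. Hence $M(E)\otimes\QQ$ is $m$-orthogonal, and $x$ vanishes on $f_mM(Y)$.
\end{proof}

\subsection{The last step with finite coefficients}

Let $Y$ be smooth and projective. We use the homotopy $t$-structure on $\DMeff$, with cohomological indexing. By \cite[Prop. 1.1 and Thm. 2.2]{HK06},
\begin{equation}\label{eq.f1}
f_1M(Y)\cong N(1)[2]\cong N\otimes\Gm[1],
\end{equation}
where the effective motive $N=\underline{\Hom}(\ZZ(1)[2],M(Y))$ lies in degrees $\leq0$. Kahn and Sujatha \cite{KS} use this to study the derived functors of unramified cohomology, and the next proof follows their method. We write $\varepsilon$ for the projection from the \'etale site to the Nisnevich site.

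\begin{prop}\label{prop.last}
Let $Y$ be smooth and projective, $b\geq1$, and $x\in H^{a,b}(Y,\FF)$. Then $x\in F^b$ in each of the following cases:
\begin{enumerate}
\item $a=b=1$;
\item $\ell=p$ and $a=b$;
\item $\ell\neq p$, $a\leq b+2$, and the \'etale class $M(Y)\to R\varepsilon_*\mu_\ell^{\otimes b}[a]$ of $x$ vanishes on $f_1M(Y)$.
\end{enumerate}
\end{prop}
\begin{proof}
By \ref{lem.DM} it suffices to show that $x$ vanishes on $f_1M(Y)$. In case (1), cancellation gives $\Hom(N(1)[2],\FF(1)[1])=\Hom(N,\FF[-1])=0$.

The tensor product is right $t$-exact, so $f_1M(Y)$ lies in degrees $\leq-1$. It therefore has no non-zero map to an object in degrees $\geq0$. In case (2), $\FF(b)[b]$ is a sheaf in degree $0$, by the theorem of Geisser and Levine \cite{GL00}. In case (3), the cone $\mathcal C$ of $\FF(b)\to R\varepsilon_*\mu_\ell^{\otimes b}$ lies in degrees $\geq b+1$, by the Beilinson-Lichtenbaum theorem \cite{Voe11}. By hypothesis the restriction of $x$ to $f_1M(Y)$ lifts to $\mathcal C[a-1]$, which lies in degrees $\geq b+2-a\geq0$.
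\end{proof}

\section{Finite Coefficients}\label{sec.finite}

In \S\ref{sec.milnor} and \S\ref{sec.nonvan} the field $k$ is algebraically closed and $\ell\neq p$. We fix compatible roots of unity and omit Tate twists in \'etale cohomology. This choice gives a generator $\tau$ of $H^{0,1}(k,\FF)$.

\subsection{Milnor operations}\label{sec.milnor}

Over any field in which $\ell$ is invertible there are Milnor operations
\[ Q_i:H\FF\to\Sigma^{2\ell^i-1,\ell^i-1}H\FF,\qquad i\geq0, \]
compatible with field extensions; $Q_0$ is the Bockstein. Over an algebraically closed field they are graded derivations. If $u\in H^{1,1}$ is a class on a smooth scheme and $v=Q_0u$, then $Q_iu=v^{\ell^i}$. See \cite[\S\S 12--13]{Voe03} and \cite{HKO17}. For degree reasons the $Q_i$ kill $\tau$ and the Chow groups of smooth schemes. It follows that for $u_1,\ldots,u_r\in H^{1,1}$ and $v_j=Q_0u_j$,
\begin{equation}\label{eq.moore}
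Q_{i_1}\cdots Q_{i_r}(u_1\cdots u_r)=\pm\det\bigl(v_j^{\ell^{i_t}}\bigr)_{1\leq j,t\leq r}.
\end{equation}
If $i_1<\cdots<i_r$, this Moore determinant is a non-zero homogeneous polynomial in the $v_j$, of degree $\sum_t\ell^{i_t}$.

Let $E$ be a smooth scheme, or the cone in $\SH$ of a map of smooth schemes. Let $\HH^a(E)$ be the colimit of the groups $H^{a,b}(E,\FF)$ under multiplication by $\tau$. The $Q_i$ act on $\HH^*(E)$. For a smooth scheme, $\HH^*(E)=H^*_\et(E,\FF)$ by the Beilinson-Lichtenbaum theorem. By the long exact sequence of a cone, $\HH^*(E)$ is always finite dimensional, lies in degrees $\geq0$, and satisfies the K\"unneth formula.

\subsubsection{Godeaux-Serre varieties}\label{sss.GS}
Let $D\geq1$. Let $(a_{ij})$ be a $(D+1)\times(2D+2)$ matrix over $k$ all of whose maximal minors are non-zero. Define $\widetilde Z\subset\PP^{2D+1}$ by the equations $\sum_ja_{ij}z_j^\ell=0$. A point of $\widetilde Z$ has at least $D+2$ non-zero coordinates. Hence $\widetilde Z$ is a smooth complete intersection of dimension $D$, and $\mu_\ell$ acts freely on it by scaling the last $D+1$ coordinates. Put $Z=\widetilde Z/\mu_\ell$. Let $u\in H^{1,1}(Z,\FF)$ be the class of the torsor, let $v=Q_0u$, and let $h$ be the first Chern class of the descent of $\mathcal O(1)$.

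On $Z^r$, write $u_j,v_j,h_j$ for the classes pulled back from the $j$-th factor. Let $\mathsf S$ be the polynomial ring $\FF[v_1,\ldots,v_r,h_1,\ldots,h_r]$, and let $\mathsf L$ be the free $\mathsf S$-module on the square-free monomials in the $u_j$. Then
\begin{equation}\label{eq.L}
\mathsf L\longrightarrow\HH^*(Z^r)\quad\text{is bijective in degrees }<D.
\end{equation}
Indeed, by the weak Lefschetz theorem, the cohomology of $Z$ agrees in these degrees with the $\mu_\ell$-equivariant cohomology of $\PP^{2D+1}$. The projective bundle formula and the K\"unneth formula then give \eqref{eq.L}. On $\mathsf L$, the operation $Q_i$ corresponds to the $\mathsf S$-linear operator $\sum_jv_j^{\ell^i}\partial_j$, where $\partial_j=\partial/\partial u_j$ with the usual signs.

\subsection{A non-vanishing result}\label{sec.nonvan}

The cycles constructed here generalize those of Totaro in codimensions $2$ and $3$ \cite{Tot97}, which he detects with complex cobordism. We detect them with Milnor operations on a mapping cone.

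\begin{lem}\label{lem.X}
There are a smooth projective variety $X$, a map $f:X\to B$ to a product of Grassmannians, and classes $c\in CH^2(B)$ and $\xi\in H^4_\et(X,\ZZ/\ell^2)$ such that:
\begin{enumerate}
\item the cycle $y=f^*c$ has class $\ell\xi$ in $H^4_\et(X,\ZZ/\ell^2)$;
\item the reduction $\bar\xi\in\HH^4(X)$ satisfies $Q_1\bar\xi\neq0$;
\item $Q_0\HH^3(X)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $G=(SL_\ell\times SL_\ell)/\mu_\ell$, with $\mu_\ell$ embedded diagonally. We first work over $\mathbb C$. Kameko \cite[Prop. 1.4]{Kam} constructs a subgroup $A\cong(\ZZ/\ell)^3$ of $G$ and a class $\xi_0\in H^4(BG,\ZZ)$ whose restriction to $H^4(BA,\FF)$ is not killed by $Q_1$. The group $A$ is generated by monomial matrices whose non-zero entries are $\ell^2$-th roots of unity.

The classifying space of a connected Lie group has $\pi_1=\pi_3=0$, hence $H_3=0$ and torsion-free $H^4$. So $Q_0$ vanishes on $H^3(B(G\times\Gm),\FF)$, and $H^4(BG,\ZZ)$ embeds in $H^4(B(SL_\ell\times SL_\ell),\ZZ)\cong\ZZ^2$. The adjoint representations of the two factors have second Chern classes $(2\ell,0)$ and $(0,2\ell)$. If $\ell$ is odd, put $\xi=2\xi_0$; then $\ell\xi$ is an integral combination of Chern classes. If $\ell=2$, then $G=SO_4$, and $H^4(BG,\ZZ)$ is generated by $p_1$ and the Euler class $\chi$. The standard representation has $c_2=-p_1$, and the two adjoint ones have $c_2=-p_1\pm2\chi$. So the same conclusion holds with $\xi=\xi_0$.

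Specialization identifies the cohomology of $B(G\times\Gm)$ over $k$ and over $\mathbb C$, with coefficients $\ZZ/\ell$ or $\ZZ/\ell^2$ \cite[Prop. 8.8]{Fri82}. It respects Chern classes and restriction to $A$. On $BA$ the motivic and topological operations $Q_1$ agree, since they are derivations with the same values on generators.

Finally, Ekedahl \cite{Eke09} proves that for a reductive group with centre of positive dimension there is a torsor over a smooth projective variety $X$ whose classifying map is an isomorphism on cohomology up to any given degree. Apply this to $G\times\Gm$, with a degree larger than $2\ell+4$. We obtain (2), (3), and a combination $y$ of Chern classes of vector bundles with class $\ell\xi$. These bundles become globally generated after a very ample twist. So $y$ is pulled back from a product of Grassmannians.
\end{proof}

Let $C$ be the cone of $f:X_+\to B_+$. There is a long exact sequence
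\[ \HH^{a-1}(B)\to\HH^{a-1}(X)\xrightarrow{\ \delta\ }\HH^a(C)\to\HH^a(B)\to\HH^a(X). \]
The map $\delta$ is injective when $a$ is even, because $B$ has no odd cohomology.

\begin{lem}\label{lem.lift}
If $\gamma\in\HH^4(C)$ maps to the class of $c$ in $\HH^4(B)$, then $Q_1Q_0\gamma\neq0$.
\end{lem}
\begin{proof}
Fix a large weight. Represent $f^*$ on integral motivic cohomology of this weight by a map of complexes of free abelian groups. Modulo $\ell$ and $\ell^2$ these complexes compute \'etale cohomology in the degrees that we use, and the mapping fibre computes the cohomology of $C$.

Let $\tilde c$ be a cochain on $B$ which is a cocycle modulo $\ell^2$ and represents $c$. Then $\gamma$ is represented modulo $\ell$ by a pair $(\tilde c,g)$, where $g$ is a cochain on $X$ and $f^*\tilde c-dg=\ell\xi'$ for some cochain $\xi'$. The cochain $\xi'$ is a cocycle modulo $\ell$, and the definition of the Bockstein gives $Q_0\gamma=\pm\delta[\xi']$.

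By \ref{lem.X}(1), $[\xi']$ and $\bar\xi$ have the same image under the map induced by the inclusion $\ZZ/\ell\to\ZZ/\ell^2$. So they differ by an element of $Q_0\HH^3(X)=0$. Therefore $Q_1Q_0\gamma=\pm\delta Q_1\bar\xi$. This is non-zero, since $Q_1\bar\xi$ is non-zero and has odd degree $2\ell+3$.
\end{proof}

\begin{thm}\label{thm.nonvan}
Let $r\geq0$ and let $\mu\in\FF[v_1,\ldots,v_r]$ be a non-zero homogeneous polynomial of degree $s$. If $D=\dim Z$ is large enough, then $y\times\mu\neq0$ in $CH^{s+2}(X\times Z^r)_\FF$.
\end{thm}
\begin{proof}
Choose $m\geq2$ so that $Q_i=0$ on $\HH^*(C)$ for all $i\geq m$. Put $I=\{0,1\}\cup\{m,\ldots,m+r-1\}$, and take $D>2s+4+4\ell^{m+r}$.

Suppose that $y\times\mu=0$. Then $c\times\mu$ lifts to a class $\eta\in H^{2s+4,s+2}(C\wedge Z^r_+,\FF)$. For all $i,i'$, the class $Q_iQ_{i'}\eta$ lies in a group $H^{2b+2,b}(C\wedge Z^r_+,\FF)$. This group sits in an exact sequence between $H^{2b+1,b}(X\times Z^r,\FF)=0$ and $H^{2b+2,b}(B\times Z^r,\FF)=0$. Hence $Q_iQ_{i'}\eta=0$.

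By \eqref{eq.L} and the K\"unneth formula, we may regard the image of $\eta$ in $\HH^*(C\wedge Z^r_+)$ as an element of the free $\mathsf S$-module $\HH^*(C)\otimes\mathsf L$. On this module $Q_i$ corresponds to the $\mathsf S$-linear operator
\[ Q_i=Q_i'+\sum_jv_j^{\ell^i}\partial_j, \]
where $Q_i'$ acts on the factor $\HH^*(C)$. By the choice of $D$, the relations $Q_iQ_{i'}\eta=0$ hold in this module for $i,i'\in I$.

Extend scalars to the fraction field of $\mathsf S$. We have $Q'_i=0$ for $m\leq i<m+r$, and the square matrix $(v_j^{\ell^i})$ formed with these $i$ is invertible. So each $\partial_j$ is a linear combination of $Q_m,\ldots,Q_{m+r-1}$. Hence $Q_0'$ and $Q_1'$ are linear combinations of the $Q_i$ with $i\in I$. It follows that $Q_1'Q_0'\eta=0$. Since the module is free, this holds before the extension of scalars.

Expand $\eta$ in the monomial $\FF$-basis of $\mathsf L$. Every coefficient is an element of $\HH^*(C)$ killed by $Q_1Q_0$. But the coefficient of a monomial occurring in $\mu$ maps to a non-zero multiple of $c$ in $\HH^4(B)$. This contradicts \ref{lem.lift}.
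\end{proof}

\subsection{Coefficients prime to the characteristic}

From now on $k$ is again any perfect field. We write $\beta:H\FF\to\Sigma^{1,0}H\ZZ$ for the integral Bockstein, whose reduction is $Q_0$.

\begin{thm}\label{thm.primetop}
Let $\ell\neq p$ and $s\in\mathcal D_\ell$. Then $1$ and $s+2$ are attained for $(k,\FF)$. Moreover, $1$ is attained for $(k,\ZZ)$, and so is $s+2$ if $s\equiv1\pmod\ell$.
\end{thm}
\begin{proof}
Write $s=\ell^{i_1}+\cdots+\ell^{i_r}$ with $i_1<\cdots<i_r$. Over $\bar k$, choose $X$, $y$ and $Z$ as in \ref{thm.nonvan}, for the determinant $\mu$ of \eqref{eq.moore}. By \ref{lem.X}(1), the class of $y$ in $\HH^4(X)$ is zero. So there is a finite extension $k'/k$ over which $X$, $y$, $Z$ and $u$ are defined, and over which the class of $y$ in $H^4_\et(X,\mu_\ell^{\otimes2})$ is zero. Let $Y=X\times Z^r$ over $k'$, and
\[ x=y\times u_1\cdots u_r\in H^{r+4,r+2}(Y,\FF). \]
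The \'etale class of $x$ is zero, so $x\in F^{r+2}$ by \ref{prop.last}(3). By \ref{lem.ops}(1),
\[ Q_{i_1}\cdots Q_{i_r}x\in F^{s+2}CH^{s+2}(Y)_\FF. \]
Over $\bar k$ this class equals $\pm y\times\mu$, which is non-zero by \ref{thm.nonvan}. If $s\equiv1\pmod\ell$, then $i_1=0$, and the class is the reduction of $\beta Q_{i_2}\cdots Q_{i_r}x\in F^{s+2}CH^{s+2}(Y)_\ZZ$.

Finally, $u\in F^1$ by \ref{prop.last}(1). So $\beta u$ and $v$ lie in $F^1CH^1(Z)$, with coefficients $\ZZ$ and $\FF$ respectively. They are non-zero over $\bar k$ by \eqref{eq.L}.
\end{proof}

\subsection{Coefficients at the characteristic}

Let $\ell=p$. Annala and Elmanto \cite[Thms. 1.1 and 1.2]{AE25} construct maps
\[ P^j:H\FF\to\Sigma^{2j(p-1),j(p-1)}H\FF \]
with $P^0=1$, which satisfy the Cartan formula and the instability relations. In particular, $P_t=\sum_jt^jP^j$ is multiplicative; for $p=2$ there is no correction term, since $\tau$ is absent. For $u\in H^{1,1}$ and $v\in H^{2,1}$ we have $P_tu=u$ and $P_tv=v+tv^p$. The Bockstein $Q_0$ is a graded derivation.

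\begin{thm}\label{thm.atp}
Every $s\in\mathcal D_p$ is attained for $(k,\ZZ/p)$. If $s\equiv1\pmod p$, then it is attained for $(k,\ZZ)$.
\end{thm}
\begin{proof}
Let $s=p^{i_1}+\cdots+p^{i_r}$ with $r\geq1$ and $i_1<\cdots<i_r$. By \cite[Thm. 1.2]{ABM21}, there is a smooth projective $Z$ with a $\mu_p$-torsor such that pull-back from $B\mu_p$ is injective on Hodge cohomology in total degrees $\leq2s$. Let $u\in H^{1,1}(Z,\FF)$ be the class of the torsor, and $v=Q_0u$. Up to sign, $v$ is the first Chern class of the associated line bundle. In the Hodge cohomology of $B\mu_p$ this Chern class generates a polynomial ring \cite[Prop. 11.1]{Tot18}, so $v^s\neq0$ in $H^s(Z,\Omega^s)$. After passing to a finite extension of $k$ and to a component, we may assume that $Z$ is geometrically connected. By the K\"unneth formula, every non-zero form of degree $s$ in $v_1,\ldots,v_r$ has a non-zero Hodge class on $Z^r$. It is therefore non-zero in the mod $p$ Chow group, also over $\bar k$.

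Define $Q_{i+1}=P^{p^i}Q_i-Q_iP^{p^i}$. We claim that \eqref{eq.moore} still holds on $Z^r$. On $\Lambda(u_1,\ldots,u_r)\otimes\FF[v_1,\ldots,v_r]$, let $\Delta_i$ be the derivation with $\Delta_iu_j=v_j^{p^i}$ and $\Delta_iv_j=0$. Then
\[ P_t\Delta_i=(\Delta_i+t^{p^i}\Delta_{i+1})P_t, \]
because both sides are derivations along $P_t$ and they agree on generators. The coefficient of $t^{p^i}$ gives $\Delta_{i+1}=P^{p^i}\Delta_i-\Delta_iP^{p^i}$. By induction, $Q_i$ acts on monomials in the $u_j,v_j$ as $\Delta_i$ does. This proves the claim.

By \ref{prop.last}(2), $x=u_1\cdots u_r$ lies in $F^rH^{r,r}(Z^r,\FF)$. By \ref{lem.ops}(1) and \eqref{eq.moore}, $Q_{i_1}\cdots Q_{i_r}x$ is the required class. If $i_1=0$, it is the reduction of $\beta Q_{i_2}\cdots Q_{i_r}x\in F^sCH^s(Z^r)_\ZZ$.
\end{proof}

\section{Integral Coefficients}\label{sec.integral}

In this section $\ell=2$, and $k$ is algebraically closed, of characteristic $p\neq2$, and not algebraic over a finite field. We reach the even steps by degenerating the varieties of \ref{sss.GS} to unions of linear spaces. The use of a degeneration to make a product of torsor classes vanish on all curves is familiar from work of Benoist and Ottem \cite{BO20}. Here we need the same vanishing on higher Chow cycles.

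\subsection{A degeneration}

We use Spitzweck's mod $2$ motivic cohomology spectrum $H$ over a general base \cite{Spi18}. It is a commutative ring spectrum which is stable under base change, and it represents motivic cohomology on smooth schemes over fields and Dedekind rings. Let $\mathcal O$ be a discrete valuation ring which has mixed characteristic or is a local ring of a smooth curve. If $i$ is the inclusion of its closed point, then $i^!H\cong\Sigma^{-2,-1}H$, by \cite[\S 7]{Spi18} and by homotopy purity, respectively. We also use proper base change and descent for finite closed covers, which hold in $\SH(-)$ \cite[\S\S 2.4, 3.3]{CD19}.

\begin{prop}\label{prop.degen}
For every $D\geq1$, the matrix in \ref{sss.GS} can be chosen with the following property. For all $r$, every monomial $x\in H^{a,b}(Z^r,\FF)$ in the $u_j$ and $v_j$, with $b\geq1$ and $a\leq b+2$, lies in $F^b$.
\end{prop}
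\begin{proof}
Let $\mathcal O\subset k$ be a strict henselization of $\ZZ_{(3)}$ if $p=0$, and $\bar\FF_p[t]_{(t)}$ if $p>0$. Write $K$ for its fraction field and $\kappa$ for its residue field, which is algebraically closed. Choose $(a_{ij})$ over $\mathcal O$, with non-zero maximal minors, whose reduction is the block matrix $(\mathrm{Id},-\mathrm{Id})$. This is possible because the maximal ideal is infinite. The involution acts freely on the resulting subscheme of $\PP^{2D+1}_{\mathcal O}$. The quotient $\mathcal Z$ is a projective model of $Z$. It lies in the smooth $\mathcal O$-scheme obtained by dividing the free locus of $\PP^{2D+1}_{\mathcal O}$ by the involution. Hence $u$ extends to $H^{1,1}(\mathcal Z)$.

\emph{The special fibre.} The double cover of $\mathcal Z_\kappa$ is the union of the linear spaces
\[ L_\epsilon=\{z_i=\epsilon_iz_{D+1+i}\text{ for }0\leq i\leq D\},\qquad\epsilon\in\{\pm1\}^{D+1}. \]
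The involution maps $L_\epsilon$ to the disjoint space $L_{-\epsilon}$. So $\mathcal Z_\kappa$ has a finite closed cover all of whose intersections are disjoint unions of projective spaces. For a projective space over $\kappa$, the cone of multiplication by $\tau$, from weight $0$ to weight $1$, has no cohomology in degrees $\leq1$. By descent the same holds for $\mathcal Z_\kappa$. In particular,
\begin{equation}\label{eq.weight0}
u|_{\mathcal Z_\kappa}\in\tau\cdot H^{1,0}(\mathcal Z_\kappa).
\end{equation}

\emph{Reduction to a pairing.} Let $Y=Z^r$, of dimension $d$, and let $g:\mathcal Y=\mathcal Z^r\to\mathrm{Spec}\,\mathcal O$. In \'etale cohomology over $k$ we have $v_j=u_j^2$. So $x$ has the same \'etale class as a monomial $x'\in H^{a,a}(Y)$ in the $u_j$ alone. By \ref{prop.last}(3), it suffices to show that this \'etale class vanishes on $f_1M(Y)$.

For $E\in\DMeff$, composition defines a map
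\[ \Hom(E(1),R\varepsilon_*\FF[a])\longrightarrow\Hom_\FF\bigl(\Hom(\ZZ[a],E\otimes\FF),\FF\bigr). \]
For the motive of a smooth scheme this is the Suslin-Voevodsky isomorphism between \'etale cohomology and the dual of Suslin homology \cite[Thm. 10.9]{MVW06}. Both sides are cohomological in $E$ and take sums to products, so the map is always bijective. Apply this to $E=N[2]$, as in \eqref{eq.f1}. We are reduced to showing that $x'$ vanishes on every map $\ZZ(1)[a]\to M(Y)\otimes\FF$. By Poincar\'e duality, this means that
\begin{equation}\label{eq.pairing}
g_*(x'\cdot\Gamma)=0\text{ in }H^{0,a-1}(k)=\FF\tau^{a-1},\quad\text{for all }\Gamma\in H^{2d-a,d-1}(Y).
\end{equation}
Such a $\Gamma$ spreads out over a connected smooth $\bar K$-scheme, and the value in \eqref{eq.pairing} can be computed at any $\bar K$-point of it. So we may assume that $\Gamma$ is defined over a finite extension of $K$. Replacing $\mathcal O$ by a discrete valuation ring of that extension which dominates it, we may assume that $\Gamma$ is defined over $K$.

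\emph{Specialization.} Let $i$ and $j$ be the inclusions of the closed and generic points of $\mathrm{Spec}\,\mathcal O$. Put $\Psi=i^*j_*H$. By purity there is a distinguished triangle $H\to\Psi\to\Sigma^{-1,-1}H$ over $\kappa$. Hence $\Psi^{0,-1}(\kappa)=0$, and $\tau^{a-1}$ is non-zero in $\Psi^{0,a-1}(\kappa)$.

The class $\Gamma$ defines an $H$-linear map $j^*g_*H\to\Sigma^{-a,-1}H$, and by adjunction a map $g_*H\to\Sigma^{-a,-1}j_*H$. Applying $i^*$ and proper base change, we obtain for every weight $w$ a commutative square, compatible with multiplication by $\tau$:
\[ \xymatrix{H^{a,w}(\mathcal Y)\ar[r]\ar[d]&H^{0,w-1}(K)\ar[d]\\
H^{a,w}(\mathcal Y_\kappa)\ar[r]&\Psi^{0,w-1}(\kappa).} \]
For $w=a$, the top map sends $x'$ to $g_*(x'\cdot\Gamma)$ and the right map is injective. By \eqref{eq.weight0}, the restriction of $x'$ to $\mathcal Y_\kappa$ is $\tau^a$ times a class of weight $0$. That class maps to $\Psi^{0,-1}(\kappa)=0$. This proves \eqref{eq.pairing}.
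\end{proof}

\subsection{The even steps}

\begin{thm}\label{thm.even}
Under the hypotheses of this section, every even $n\geq2$ is attained for $(k,\ZZ)$.
\end{thm}
\begin{proof}
Write $n-1=2^{i_1}+\cdots+2^{i_r}$ with $0=i_1<\cdots<i_r$. Choose $Z$ as in \ref{prop.degen}, with $D>2n$. Then $x=u_1\cdots u_rv_{r+1}$ lies in $F^{r+1}H^{r+2,r+1}(Z^{r+1},\FF)$. By \ref{lem.ops}(1),
\[ \beta Q_{i_2}\cdots Q_{i_r}x\in F^nCH^n(Z^{r+1})_\ZZ. \]
Its reduction is $v_{r+1}$ times the determinant \eqref{eq.moore}, which is non-zero by \eqref{eq.L}.
\end{proof}

\section{Rational Coefficients}\label{sec.rational}

In this section motives and Chow groups have rational coefficients, and $\ell\neq p$.

\subsection{The second step}

The next proof starts from a weight resolution in the sense of Bondarko \cite{Bon10}. It leaves one obstruction, with values in $\bar k^*\otimes\QQ$, which is a secondary version of a pairing studied by Bloch \cite{Blo89} and used in \cite{PR25}. We remove it by means of the $\ell$-adic realization of geometric motives \cite{Ivo07}, \cite[\S 7.2]{CD16}. The necessity of incidence triviality already appears in \cite{PR25}.

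\begin{thm}\label{thm.second}
Let $Y$ be smooth projective of dimension $d$ over a perfect field $k$, and let $\alpha\in CH^q(Y)_\QQ$. If $\alpha\in F^2$, then $\alpha$ is incidence trivial. If $\alpha$ is incidence trivial and homologically trivial, then $\alpha\in F^2$.
\end{thm}
\begin{proof}
Put $P=M(Y)(1-q)[2-2q]$, and view $\alpha$ as a map $P\to\QQ(1)[2]$. By \ref{lem.DM}, $\alpha\in F^2$ if and only if $\alpha$ vanishes on $f_0P$. For $T$ smooth and projective,
\[ \Hom(M(T),f_0P)=\Hom(M(T),P)=CH^{d-q+1}(Y\times T)_\QQ, \]
and $\alpha\circ\Gamma=\Gamma_*\alpha$. This proves the first claim. We prove the second in three steps.

\emph{Step 1: a resolution.} The motives $M(T)$, with $T$ smooth and projective, are compact generators of $\DMeff_\QQ$, by de Jong's theorem on alterations. For $i<0$, there are no non-zero maps from $M(T)[i]$ to $f_0P$ or to a sum of such motives. Put $W_0=f_0P$. Given $W_i$, choose a sum $P_i$ of motives $M(T)$ and a map $P_i[i]\to W_i$ which is surjective on all the groups $\Hom(M(T)[i],-)$. Let $W_{i+1}$ be its cone. By induction, $\Hom(M(T)[j],W_i)=0$ for $j<i$. So the homotopy colimit of the $W_i$ is zero.

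It follows that $W_2$ is a sequential homotopy colimit of finite extensions of the $P_i[i]$ with $i\geq2$. Since $H^{a,1}(T,\QQ)=0$ for $a\leq0$, the Milnor exact sequence gives $\Hom(W_2,\QQ(1)[2])=0$. So it suffices to show that $\alpha$ vanishes on the fibre $P'$ of $W_0\to W_2$. There is a distinguished triangle
\[ P_1\xrightarrow{\ \partial\ }P_0\to P'\to P_1[1]. \]
By incidence triviality, $\alpha$ vanishes on $P_0$. Its restriction to $P'$ therefore comes from a map $\phi:P_1\to\QQ(1)[1]$. It suffices to show that $\phi$ factors through $\partial$.

\emph{Step 2: reduction to a curve.} Let $\pi_0(P_i)$ be the $\QQ$-vector space on the geometric connected components of the varieties occurring in $P_i$. It is the quotient of $\Hom(\QQ,P_{i,\bar k})$ by algebraic equivalence, so $\partial$ induces a map $\pi_0(\partial)$. Units on a smooth projective variety are geometrically locally constant. Hence maps $P_i\to\QQ(1)[1]$ correspond, by evaluation on zero-cycles, to Galois equivariant maps $\pi_0(P_i)\to\bar k^*\otimes\QQ$. Discrete rational Galois modules are semisimple. So it suffices to show that $\phi$ vanishes on the kernel of $\pi_0(\partial)$.

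Extend scalars to $\bar k$. Represent an element of this kernel by $z:\QQ\to P_1$, and put $t=\phi z\in\bar k^*\otimes\QQ$. The zero-cycle $\partial z$ has degree zero on each component. It is therefore the image of such a zero-cycle on a smooth projective curve $C$, possibly disconnected. Let $J$ be the Chow-K\"unneth summand $h_1(C)$ of $M(C)$. Then $\partial z$ factors as $\QQ\to J\to P_0$, and we obtain a morphism of distinguished triangles
\[ \xymatrix{\QQ\ar[r]\ar[d]_-z&J\ar[r]\ar[d]&L\ar[r]^-\delta\ar[d]&\QQ[1]\ar[d]\\
P_1\ar[r]^-\partial&P_0\ar[r]&P'\ar[r]&P_1[1].} \]
The composite $\gamma:L\to P'\to P$ satisfies
\begin{equation}\label{eq.toda}
\alpha\circ\gamma=t[1]\circ\delta:L\longrightarrow\QQ(1)[2].
\end{equation}

\emph{Step 3: $t=0$.} The upper triangle and \eqref{eq.toda} involve only geometric motives. They descend to a finitely generated field $k_0$. We apply the covariant $\ell$-adic realization over $k_0$, with homological indexing. The realization of $J$ is $V[1]$, where $V$ is a Galois representation pure of weight $-1$. That of $L$ is $E[1]$, for an extension
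\[ 0\to V\to E\to\QQ_\ell\to0. \]
The realization of $P$ has homology $H_i=H_{i+2q-2}(Y_{\bar k},\QQ_\ell)(1-q)$, which is pure of weight $-i$.

The realization of $\gamma$ lifts to the truncation $\tau_{\geq1}$ of the realization of $P$. The map $H_2\to\QQ_\ell(1)$ induced by $\alpha$ is its cycle class, which is zero. So $\alpha$ vanishes on $\tau_{\geq2}$, and its restriction to $\tau_{\geq1}$ comes from a class $\nu\in\Ext^1(H_1,\QQ_\ell(1))$. Let $\gamma_1:E\to H_1$ be the map induced by $\gamma$. Then \eqref{eq.toda} says that $\gamma_1^*\nu$ is the pull-back to $E$ of the Kummer class $[t]\in\Ext^1(\QQ_\ell,\QQ_\ell(1))$. In particular, $\gamma_1^*\nu$ vanishes on $V$.

Let $I=\gamma_1(V)$. The kernel of $V\to I$ has weight $-1$, so it has no non-zero map to $\QQ_\ell(1)$. Hence $\Ext^1(I,\QQ_\ell(1))\to\Ext^1(V,\QQ_\ell(1))$ is injective, and $\nu|_I=0$. Also $\gamma_1(E)=I$, because $\gamma_1(E)/I$ is both a quotient of $\QQ_\ell$ and a subquotient of $H_1$. Therefore $\gamma_1^*\nu=0$.

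Since $\Hom(V,\QQ_\ell(1))=0$, pull-back along $E\to\QQ_\ell$ is injective on $\Ext^1(-,\QQ_\ell(1))$. So $[t]=0$. The group $k_0^*$ is the product of a finite group and a free abelian group. Hence the Kummer map is injective on $k_0^*\otimes\QQ$, and $t=0$.
\end{proof}

\subsection{A cycle on a product of three elliptic curves}

Let $E_0,E_1,E_2$ be elliptic curves over a field $K$. Let $\iota_j$ be the inversion of the $j$-th factor of their product, and put
\[ e=\tfrac18(1-\iota_0)(1-\iota_1)(1-\iota_2). \]
On geometric cohomology, $e$ is the projector onto $H=H^1(E_0)\otimes H^1(E_1)\otimes H^1(E_2)$. So a codimension $2$ cycle $\zeta$ with $e\zeta=\zeta$ is homologically trivial, and its $\ell$-adic Abel-Jacobi class lies in $H^1(K,H(2))$. The following construction applies Griffiths' method of pencils \cite{Gri69} to a classical elliptic pencil on a Kummer surface.

\begin{thm}\label{thm.threefold}
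In every characteristic there are a global field $K$, elliptic curves $E_0,E_1,E_2$ over $K$ with $E_1,E_2$ not geometrically isogenous, and a cycle $\zeta=e\zeta\in CH^2(E_0\times E_1\times E_2)_\QQ$ such that:
\begin{enumerate}
\item the Abel-Jacobi class of $\zeta$ is non-zero;
\item $\zeta$ is incidence trivial over every extension of $K$.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Construction.} For $j=1,2$, define $E_j$ over a field $k_0$ by
\[ y_j^2=x_j(x_j-1)(x_j-c_j)\quad(p\neq2),\qquad y_j^2+y_j=x_j+c_j/x_j\quad(p=2). \]
If $p=0$, take $k_0=\QQ$, $c_1=3$ and $c_2=5$. The $j$-invariants are non-integral exactly at $3$ and at $5$, respectively. So the curves have no complex multiplication and are not geometrically isogenous. If $p>0$, every ordinary curve over $\bar\FF_p$ has such an equation. By Deuring's theorem, infinitely many imaginary quadratic fields occur as endomorphism algebras of these curves. We take $k_0$ finite and $E_1,E_2$ ordinary, with distinct endomorphism algebras.

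Let $S=E_1\times E_2$, $x=x_1$ and $t=x_2/x_1$. Put $w=y_1y_2/x$ if $p\neq2$, and $w=y_1+y_2$ if $p=2$. The subfield of $k_0(S)$ fixed by $\iota_1\iota_2$ is $k_0(t,x,w)$, and
\begin{align*}
w^2&=t(x-1)(x-c_1)(tx-1)(tx-c_2)&&(p\neq2),\\
w^2+w&=(1+t)x+(c_1+c_2/t)/x&&(p=2).
\end{align*}
This is a curve of genus one over $k_0(t)$ with a rational point. Its $j$-invariant is not constant. Indeed, for $p\neq2$ the cross-ratio of $1,c_1,1/t,c_2/t$ varies with $t$, and for $p=2$ the invariant is $((1+t)(c_1+c_2/t))^{-2}$.

Extend the curve to an elliptic curve $\mathcal E\to U$ over a dense open $U\subset\mathbb A^1_{k_0}$. We have a rational map $\varphi:S\dashrightarrow\mathcal E$ of degree $2$. Let $\Phi\subset\mathcal E\times S$ be the closure of its graph, and let $\zeta_U=e[\Phi]$. Let $\mathcal H$ be the local system on $U$ with fibres $H^1(\mathcal E_b)\otimes H^1(E_1)\otimes H^1(E_2)$. By the Leray spectral sequence, the class of $\zeta_U$ in continuous \'etale cohomology is an element
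\[ \nu\in eH^4(\mathcal E\times S,\QQ_\ell(2))=H^1(U,\mathcal H(2)). \]
It restricts to the Abel-Jacobi class on each fibre.

\emph{Proof of (1).} We first show that $\nu\neq0$. Work over $\bar k_0$, and let $0\neq\eta\in H^1(E_1)\otimes H^1(E_2)$. If $\nu=0$, then the correspondence $\zeta_U$ kills $\eta$, that is, $\frac12(1-\iota_0)\Phi_*\eta=0$ in $H^2(\mathcal E)$. Since $U$ is affine, the $\iota_0$-invariant part of $H^2(\mathcal E)$ is spanned by the class of the zero section. So $\Phi_*\eta$ vanishes on a dense open subset. Over a small such subset, $\varphi$ is an \'etale double cover and $\varphi^*\Phi_*\eta=\eta+\iota_1\iota_2\eta=2\eta$. Hence $\eta$ vanishes on a dense open subset of $S$, so it is a combination of divisor classes. This is impossible, since $E_1$ and $E_2$ are not isogenous.

If $p>0$, take $K=k_0(t)$, and let $E_0$ and $\zeta$ be the generic fibres of $\mathcal E$ and $\zeta_U$. The map $H^1(U,\mathcal H(2))\to H^1(K,H(2))$ is an inflation map, hence injective. So (1) holds.

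If $p=0$, take $K=\QQ$. Consider the representation of $\pi_1(U)$ which is the sum of $H^1(\mathcal E_b)$, $H^1(E_1)$, $H^1(E_2)$ and the extension defined by $\nu$. By Serre's form of Hilbert irreducibility \cite[\S 10.6]{Ser89}, there is a point $b\in U(\QQ)$ whose Galois group has the same image as $\pi_1(U)$ in this representation. Let $E_0$ and $\zeta$ be the fibres at $b$. The extension remains non-split, so (1) holds. The Galois image on $\bigoplus_jH^1(E_j)$ contains the geometric monodromy, which is an open subgroup of $SL_2(\ZZ_\ell)\times1\times1$. So $E_0$ has no complex multiplication and is not geometrically isogenous to $E_1$ or $E_2$.

\emph{Proof of (2).} A smooth projective $T$ and a correspondence $\Gamma$ are defined over a finitely generated extension $K'$ of $K$. The divisor class $\Gamma_*\zeta$ is homologically trivial. Its Kummer class in $H^1(K',H^1(T)(1))$ is the image of the Abel-Jacobi class of $\zeta$. By the Mordell-Weil-N\'eron theorem, the Kummer map is injective on $\Pic^0_T(K')\otimes\QQ$. So it suffices to show that $\Gamma_*:H(1)\to H^1(T)$ is zero.

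If $p=0$, embed $K'$ in $\mathbb C$. The Hodge group of a product of three pairwise non-isogenous elliptic curves without complex multiplication is $SL_2^3$ \cite{Ima76}. Thus $H$ is a simple Hodge structure with $h^{3,0}=1$, and it has no non-zero map to $H^1(T)(-1)$.

If $p>0$, spread $T$ out to a smooth projective family over a model $U'$ of $K'$ which dominates $U$. The $j$-invariant of $\mathcal E$ is not constant. So there is a closed point of $U'$ at which $E_0$ has ordinary reduction, with endomorphism algebra different from those of $E_1$ and $E_2$. Let $p^m$ be the order of its residue field. Each Frobenius eigenvalue on $H(1)$ has the form $\lambda_0\lambda_1\lambda_2/p^m$, with $\lambda_j$ an eigenvalue on $H^1(E_j)$. Each $\lambda_j$ is a unit at one prime above $p$ in its quadratic field. Three distinct imaginary quadratic fields are linearly disjoint, so all three $\lambda_j$ are units at some prime above $p$ in the compositum. Hence no eigenvalue on $H(1)$ is an algebraic integer. The eigenvalues on $H^1(T)$ are algebraic integers, so $\Gamma_*=0$ on $H(1)$.
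\end{proof}

\end{document}
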